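# Arbitrarily slow domain growth in nonrandom systems: Ising models with local constraints

Claude

*Autonomous unpublished manuscript*

## Abstract

We ask how slowly a system with no randomness in its Hamiltonian can order after a quench from infinite temperature. Shore, Holzer, and Sethna argued that the domain size $L(t)$ can grow as slowly as $\log t$. We prove that it can grow more slowly than any prescribed computable function. Our models are two-dimensional and translation invariant, and have finitely many states per site, short-range exclusion rules, and heat-bath dynamics. In equilibrium their spins form exactly the square-lattice Ising ferromagnet.

At every temperature $0<T<T_c$ we bound $L(t)$ from both sides. The bounds give models with $L(t)\asymp(\log t)^{1/\psi}$ for every rational $\psi>2$, and with $L(t)\asymp\log\log t$. The upper bound holds for every cooling schedule. We also show that for bounded interactions with the same spin equilibrium, $L(t)\ge c\sqrt{\log t}$, so the exclusion rules cannot be dispensed with.

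## I. INTRODUCTION

Imposed disorder can slow the ordering of a magnet by creating barriers that grow with the size of the domains. Shore, Holzer, and Sethna [1] proposed that such barriers also arise without disorder. Their examples were a three-dimensional Ising model with competing bonds and a two-dimensional tiling model with hard constraints. For both, a barrier argument and simulations indicated $L(t)\sim\log t$ after a quench.

They left two matters open. They did not prove that the coarsening system has to cross the barriers. Also, their models order with a power law when cooled slowly, and they asked whether a nonrandom model could remain slow under cooling. We construct models in which the barriers provably cannot be avoided, whatever the cooling schedule, and in which growth is slower than logarithmic.

### A. Earlier work on slow growth

In the classification of Lai, Mazenko, and Valls [2], barriers growing as $L^\psi$ give $L\sim(\log t)^{1/\psi}$. The case $\psi=1$ is class 3, and the other cases form class 4. The models of Ref. [1] were proposed as members of class 3.

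Logarithmic growth has since been reported for gonihedric Ising models [3] and for driven systems [4]. A crossover to $\log\log t$ has been seen numerically in a model with correlated random fields [5]. Very slow ordering under cooling occurs in the nonrandom models of Refs. [6,7], which have no transition at positive temperature.

Closest in spirit is the work of Balasubramanian *et al.* [8]. They use local constraints to encode computations needing very large time or workspace, and obtain ultraslow relaxation and jamming. They do not treat an ordering transition. We know of no earlier nonrandom short-range model with $T_c>0$ for which sub-logarithmic coarsening has been established.

### B. Argument for sub-logarithmic coarsening

#### 1. The mechanism

Each site of $\mathbb Z^2$ carries a spin $\sigma_x=\pm1$ and three auxiliary variables: a *color*, a *tile*, and a *lock*. The energy is

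$$H=-J\sum_{\rm NN}\sigma_x\sigma_y ,\qquad J>0, \tag{1}$$

when certain rules hold in every $3\times3$ block, and is infinite otherwise. Each variable is resampled at rate one from its conditional Gibbs distribution at the current temperature $T(s)$. The system starts in equilibrium at $T=\infty$.

The spin and color of a site can change only while its lock is open. To open the lock, the tiles must build a scaffold covering the adjacent color clusters. Large scaffolds are improbable, so large clusters are immobile. The colors are distributed as in critical percolation, and therefore form loops on every scale. At any time, the loops that have not yet moved divide the spins into independent regions.

The construction combines two familiar ideas: facilitated dynamics [9] and the simulation of Turing machines by tiles [10].

#### 2. Results

Let $|y|$ be the sup norm and $B_R=\{y:|y|\le R\}$. Let $m$ be the spontaneous magnetization of the Ising model at the final temperature $T$. We define

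$$C(y,t)=\langle\sigma_0(t)\sigma_y(t)\rangle,\qquad L(t)=\min\{|y|:\ C(y,t)\le m^2/2\}.$$

The letters $A$ and $c$ denote positive constants that may change from line to line.

Fix a one-tape Turing machine $\mathcal M$ whose head moves at every step. Suppose that on an input of $n$ ones it halts after $g(n)$ steps, where $g(n)\ge2n$ and $g(n)/n\to\infty$. Set

$$\ell(u)=\max\{n:\ g(n)^2\le u\}. \tag{2}$$

Then $\ell(u)\to\infty$ and $\ell(u)=o(\sqrt u)$.

**Theorem 1.** *For each such machine there are a model of the form (1) and constants $\kappa,\alpha>0$ with the following properties.*

*(a) At every temperature, the equilibrium distribution of the spins is that of the Ising model.*

*(b) For all large $t$, every schedule $T(s)\in[0,\infty]$, and all $y\neq0$,*

$$|C(y,t)|\le A\,\big[\ell(32\log t)/|y|\big]^{\kappa}. \tag{3}$$

*(c) Let $0<T<T_c$, and suppose that $|T(s)-T|\le t^{-1/2}$ for $t-t^{1/3}\le s\le t$. For every $\eta>0$ there is a $\theta>0$ such that, for all large $t$,*

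$$C(y,t)\ge m^2-\eta\quad\text{whenever}\quad |y|\le\theta\,\ell(\alpha\log t). \tag{4}$$

*Moreover, as $t\to\infty$ the law of the spins converges locally to the symmetric mixture of the two pure Ising phases.*

The hypothesis of (c) covers a quench to $T$. It also covers cooling to $T$ at a constant rate $\Gamma\propto1/t$. In both cases

$$c\,\ell(\alpha\log t)\le L(t)\le A\,\ell(32\log t). \tag{5}$$

**Corollary.** *Each of the following behaviors occurs in some such model, at all $0<T<T_c$:*

*(i) $L(t)\asymp(\log t)^{1/\psi}$, for any given rational $\psi>2$;*

*(ii) $L(t)\asymp\log\log t$;*

*(iii) $L(t)\to\infty$ with $L(t)\le f(\lfloor t\rfloor)$ for large $t$, for any given computable, nondecreasing, unbounded $f:\mathbb N\to\mathbb N$.*

*Proof.* For (i), let the machine write $n$ in binary, which takes $O(n\log n)$ steps. It then computes $\lceil n^{\psi/2-1}\rceil$ and sweeps the input that many times, so that $g(n)\asymp n^{\psi/2}$. For (ii), use an $n$-digit binary counter. For (iii), let the machine find the first $s$ with $f(s)\ge n^2$, and then run for at least $s+2n^2$ more steps. This gives $\ell(u)^2\le f(\lfloor u\rfloor)$. In each case apply (5). ∎

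The second theorem shows that none of these laws is possible without hard constraints.

**Theorem 2.** *Consider a bounded, translation-invariant, finite-range interaction with finitely many states per site, on a torus of side $N$ in dimension $d\ge2$. Run heat-bath dynamics at a fixed $T>0$ from a translation-invariant law. For large $t$ and $N\ge t$, the excess free energy per site is at most $A(\log t)^{-1/(d-1)}$.*

*If $d=2$, $T<T_c$, and the spin marginal of the Gibbs measure is the Ising measure, then $L(t)\ge c\sqrt{\log t}$.*

#### 3. Plan of the paper

Section II gives the rules, proves Theorem 1(a), and determines the barriers. Section III shows that the system cannot get around them, and that it does order on the scales they permit. Section IV proves Theorem 2, and Section V discusses what remains open. An equilibrium estimate is proved in the Appendix.

## II. ANALYSIS OF THE BARRIERS

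### A. The local rules

There are two colors. For them, adjacency refers to the triangular lattice obtained by adding the edges $\{x,x+(1,1)\}$ to $\mathbb Z^2$. A tile either takes one of $M$ *blank* values or is a *cell*. A cell carries the finite amount of data described below.

**Rule 1 (shape).** A cell at $v$ has a type $(\epsilon_1,\epsilon_2)\in\{-1,0,1\}^2$.

- If $\epsilon_1\ne0$, then $v-(\epsilon_1,0)$ must be a cell of type $(\epsilon_1,\epsilon_2)$ or $(0,\epsilon_2)$.
- If $\epsilon_2\ne0$, then $v-(0,\epsilon_2)$ must be a cell of type $(\epsilon_1,\epsilon_2)$ or $(\epsilon_1,0)$.

These are the horizontal and vertical *parents* of $v$. When both exist, $v-(\epsilon_1,\epsilon_2)$ is a parent of each, and we call it the diagonal parent of $v$. A cell of type $(0,0)$ is a *root*.

By induction, a cell with finitely many ancestors descends from a single root $x$, because its horizontal and vertical parents share the root of its diagonal parent. The cell and its ancestors fill the rectangle between it and $x$, and each has as its type the signs of its displacement from $x$.

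A root and its descendants form a *scaffold*. Distinct scaffolds are disjoint. We use coordinates $(i,j)$ relative to the root and describe the first quadrant. The other quadrants are its mirror images.

**Rule 2 (core).** Each cell has a bit saying whether it belongs to the *core*. The root and the four axis cells next to it belong to the core. Any other axis cell may belong to it only if its parent does. An off-axis cell belongs to it exactly when its horizontal and vertical parents both do.

Thus, if the two arms of the core end at distances $p,q\ge1$, the core in this quadrant is $[0,p]\times[0,q]$.

**Rule 3 (guess and flag).** Each cell other than the root has a *guess* bit. This bit is 1 on the eight cells around the root, is 0 outside the core, and is otherwise free.

Each off-axis cell also has a *flag*. The flag is raised exactly when one of the following holds:

- a parent has a raised flag;
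- the unit square formed by the cell and its parents contains two adjacent non-root sites with equal colors and unequal guesses.

**Rule 4 (clock).** Each quadrant records a run of a Turing machine. Cell $(i,j)$ represents tape square $i-j$ at step $i+j$. Cells lying in several quadrants keep a separate record for each.

A cell on an axis takes its core bit as the initial content of its square. An off-axis cell takes the content left by its diagonal parent. The head starts at the root. A cell holding the head applies one transition and records the new content, state, and direction. The head passes to $(i+1,j)$ for a move to the right, and to $(i,j+1)$ for a move to the left. Square 0 carries a permanent mark, which identifies the diagonal cells.

The initial tape is therefore a block of $n=p+q+1$ ones. The program walks to the left end of the block, runs $\mathcal M$, returns to the mark, and stops. It does so at a *stop cell* $(G,G)$. Since $g(n)\le2G\le4g(n)$, we have

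$$\max(p,q)<n\le g(n)/2\le G\le2g(n). \tag{6}$$

A stop cell can occur only if both arms end before distance $G$. Otherwise we could end the longer arms at distance $G$ without changing the run, contradicting (6).

**Rule 5 (report).** A diagonal cell $(i,i)$ with $i\ge1$ may carry a *report*. At the stop cell, the report must be a copy of the flag. Elsewhere it must be a copy of a report carried by the cell $(i+1,i+1)$ of the same type.

A root is *complete* if its four diagonal children all carry reports.

**Rule 6 (lock).** The lock at $x$ may always take the *closed* value, which is a copy of the spin and color at $x$. If $x$ is a complete root, exactly one more value is allowed. When none of the four reports shows a raised flag, this is the value *open*, which records nothing. Otherwise it is a second closed value, again copying the spin and color.

Every rule involves only a site and its eight surrounding sites. A closed lock forbids any change of the spin or color. An open lock permits both, since no other rule reads a spin or the color of a root.

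### B. Statics and dynamics

The *skeleton* of a scaffold consists of its root and shape, its core bits and guesses, the positions of its reports, and whether its lock takes the additional value. Consider a finite box with blank tiles outside. An allowed configuration is specified uniquely by:

- a family of disjoint skeletons, together with the values of the blank tiles;
- the colors;
- the spins.

These three choices are unrestricted by one another, because the flags, reports, and lock values are computed from them. In equilibrium the three are therefore independent. The colors are independent fair bits, and the spins have the Ising distribution. This proves Theorem 1(a).

The skeletons form a hard-core gas in which one with $j$ cells has weight $M^{-j}$. With a given root there are at most $2\cdot16^j8^j$ of them. We fix $M$ large. The gas then has a translation-invariant infinite-volume limit, by the standard convergence criterion for polymer gases [11]. Erasing a skeleton shows that its probability is at most its weight.

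Let $\xi$ denote the colors, the tiles, and the status of the locks (first closed value, second closed value, or open). Let $\nu$ be the limiting law of $\xi$. It does not depend on temperature, and

$$\nu(x\text{ is the root of a scaffold with at least }k\text{ cells})\le e^{-k}. \tag{7}$$

The initial state is $\nu$ together with independent fair spins.

An update of an auxiliary variable is uniform over its allowed values, and the resulting change in $\xi$ does not depend on the spins. A spin update leaves $\xi$ unchanged. Hence, **for every schedule, $\xi$ is an autonomous stationary process, reversible with respect to $\nu$.** A spin receives an ordinary Glauber update whenever its clock rings while its lock is open. The infinite-volume construction of such finite-range processes is standard [12].

### C. The cost of opening a lock

Call a monochromatic path an *$x$-path* if it starts at one of the eight sites around $x$ and avoids $x$.

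**Lemma 1.** *Suppose all scaffolds are finite.*

*(i) If $x$ is open and some $x$-path leaves $x+B_k$, then the scaffold at $x$ has more than $g(n)^2/4$ cells for some $n>k$.*

*(ii) A scaffold with $j$ cells can be removed by $O(j)$ allowed moves on its own sites.*

*(iii) Let $n\ge3$ and $p=\lfloor(n-1)/2\rfloor$. Suppose that every $x$-path stays in $x+B_p$ and that $x+B_{2g(n)}$ is blank. Then $x$ can be opened by $O(g(n)^2)$ allowed moves in the latter box.*

*The moves in (ii) and (iii) change no spin or color.*

*Proof.* (i) Following the reports outward leads to four stop cells with lowered flags. By (6), each edge with an endpoint in the core lies in a unit square checked by one of these flags. The guess is 1 at the start of an $x$-path, so it is 1 along the whole path. The path therefore stays in the core, and some arm is longer than $k$. A quadrant containing this arm has $n>k$ and at least $(G+1)^2$ cells.

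(ii) Give the lock its first closed value, erase the reports from the root outward, and remove childless cells one at a time.

(iii) Use horizontal arms of length $p$ and vertical arms of length $n-1-p$. Let the guess be 1 exactly on the sites reached by $x$-paths. Add cells, parents first, up to the four stop cells. No flag is raised. Add the reports from the stop cells inward, and open the lock. ∎

By (7) and part (i), opening a site next to a cluster of size $n$ requires crossing an entropic barrier of order $Tg(n)^2$, when $g$ grows regularly.

## III. GROWTH OF THE DOMAIN SIZE

### A. Frozen loops

The colors form critical site percolation on the triangular lattice. We use one consequence of the Russo–Seymour–Welsh theory [13]. There is a $\gamma\in(0,1)$ such that, for $1\le k\le R$,

$$\nu(B_R\setminus B_k\text{ contains circuits of both colors around }B_k)\ge1-A(k/R)^\gamma . \tag{8}$$

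Between two such circuits lies an interface loop. The sites bordering this loop form two connected monochromatic layers of opposite colors, one inside it and one outside. We call a loop of the initial coloring *frozen* if each bordering site is closed at every ring of its spin or color clock during $[0,t]$.

**Lemma 2.** *Let $u\ge\max(t,R)$ be large, and put $k=\ell(32\log u)$. With probability at least $1-A(k/R)^\gamma-18u^{-5}$, there is a frozen loop around $B_k$ whose bordering sites lie in $B_R\setminus B_k$.*

*Proof.* Count the rings of spin and color clocks in $B_R\times[0,t]$ at which the site is the root of a scaffold with at least $8\log u$ cells. By stationarity and (7), their expected number is at most

$$2t(2R+1)^2u^{-8}\le18u^{-5}.$$

Suppose there are none, and take a loop supplied by (8) at time zero. If it is not frozen, consider the first ring at which a bordering site $x$ is open. Both layers still have their initial colors. The layer opposite to $x$ contains a neighbor of $x$ and has diameter greater than $2k$, so some $x$-path leaves $x+B_k$.

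By Lemma 1(i), the scaffold at $x$ has more than $g(n)^2/4$ cells for some $n>k$. By (2), this exceeds $8\log u$, a contradiction. ∎

### B. Upper bound for every cooling schedule

*Proof of Theorem 1(b).* We may assume $|y|>\ell(32\log t)$, since otherwise (3) is trivial. Apply Lemma 2 with $R=|y|-1$ and $u=\max(t,|y|)$.

Condition on the trajectory of $\xi$ and on the clock times, and suppose that the frozen loop exists. Every Ising bond crossing it joins two spins that are never updated. The spins inside and outside thus evolve independently. The law of those inside is invariant under reversing them all. Hence the conditional mean of $\sigma_0\sigma_y$ is zero, and

$$|C(y,t)|\le A\,[\ell(32\log u)/|y|]^\gamma+18|y|^{-5}.$$

For $|y|\le t$ we have $u=t$. For $|y|>t$ we use $\ell(32\log|y|)\le A|y|^{1/2}$. In both cases (3) follows with $\kappa=\gamma/2$. ∎

### C. Lower bound

*Proof of Theorem 1(c).* We show that the spins reach equilibrium in a box of radius proportional to $\ell(\alpha\log t)$. Put

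$$k=\ell(32\log t),\qquad n=\ell(\alpha\log t),\qquad r=\lfloor\delta n\rfloor,\qquad h=\big\lceil3\sqrt{\alpha\log t}\,\big\rceil .$$

The constant $\alpha\le1$ will depend only on the model, and $\delta\le1/8$ will depend on $\eta$.

#### 1. Reduction to finitely many spins

Let $\Lambda=B_{Kk}$, with $K$ a large integer depending on $\eta$. By Lemma 2, with probability at least $1-\eta$ a frozen loop in $\Lambda$ surrounds $B_k$. On this event the evolution in $B_k$ is unchanged if we delete all spins outside $\Lambda$. We do so, keeping the whole process $\xi$. Note that $|\Lambda|=o(\log t)$.

We also replace $T(s)$ by $T$ during the last $t^{1/3}$ units of time. The probability that this changes any update is $O(|\Lambda|\,t^{1/3}t^{-1/2})$, which tends to zero.

During this last interval the modified process is reversible for $\pi=\mu_\Lambda\otimes\nu$, where $\mu_\Lambda$ is the Ising measure with free boundary conditions. Its Dirichlet form is

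$$\mathcal E(\phi)=\tfrac12\sum_{\rm moves}\int(\text{rate})\,(\text{change in }\phi)^2\,d\pi .$$

At the start of the interval $\xi$ has law $\nu$. The density of the joint law with respect to $\pi$ is therefore at most $1/\min\mu_\Lambda\le e^{A|\Lambda|}=t^{o(1)}$.

Let $\phi$ be the density at time $t$. The spectral theorem, with $\lambda e^{-2\lambda s}\le1/s$, gives

$$\mathcal E(\phi)\le t^{-1/3+o(1)}. \tag{9}$$

#### 2. Equilibrium in $B_r$

Let $\mathcal G$ be the event that both of the following hold:

- $B_{n/4}\setminus B_{r+1}$ contains circuits of both colors around $B_{r+1}$;
- no scaffold meets both $B_h$ and the complement of $B_{2h}$.

This event depends only on $\xi$. By (7) and (8), $\nu(\mathcal G)\ge1-\eta$ when $\delta$ is small and $t$ is large.

For $\xi\in\mathcal G$ and $x\in B_r$, the spin $\sigma_x$ can be reversed as follows. Remove every scaffold meeting $B_h$, by Lemma 1(ii). Open $x$, by Lemma 1(iii). This applies because $r+2g(n)\le h$ and all $x$-paths stay in $B_{n/4}$. Flip the spin, and then undo the auxiliary moves.

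This sequence has $O(h^2)$ moves, all with rates bounded below. It is determined by $x$ and the contents of $B_{2h+1}$. The auxiliary moves preserve $\pi$-weight, and the flip changes it by a bounded factor.

Let $D$ be the number of states per site, and let $\sigma^x$ denote $\sigma$ with the spin at $x$ reversed. We apply the Cauchy–Schwarz inequality along the sequence, separately for each possible content of $B_{2h+1}$. This yields

$$\int_{\mathcal G}\big[\phi(\sigma^x,\xi)-\phi(\sigma,\xi)\big]^2d\pi\le A\,h^4D^{(4h+3)^2}\mathcal E(\phi). \tag{10}$$

Choose $\alpha$ so that $200\,\alpha\log D\le1/6$. By (9), the right side of (10) is then at most $t^{-1/6+o(1)}$.

Let $\bar\phi$ be the conditional $\pi$-expectation of $\phi$ given $\xi$ and the spins outside $B_r$. Any two spin configurations in $B_r$ are joined by at most $|B_r|$ flips, and each has conditional probability at least $e^{-Ar^2}$. Since $r^2=o(\log t)$,

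$$\int_{\mathcal G}(\phi-\bar\phi)^2d\pi\le e^{Ar^2}\,t^{-1/6+o(1)}\longrightarrow0 .$$

Both $\phi\pi$ and $\bar\phi\pi$ give the complement of $\mathcal G$ mass at most $\eta$. Under $\bar\phi\pi$, the spins in $B_r$ have the Ising distribution given those outside. We conclude that the true law of the spins in $B_r$ is within $O(\eta)$, in total variation, of a mixture of Ising measures with various boundary conditions.

#### 3. From equilibrium to order

Let $b=\lfloor\varepsilon r\rfloor$, and place $Q\ge c\,\varepsilon^{-2}$ disjoint boxes $x_j+B_{3b}$ in $B_r$. Call such a box *good* if $x_j+(B_{2b}\setminus B_b)$ contains a nearest-neighbor circuit of equal spins around $x_j+B_b$. Otherwise call it *bad*.

Changing the boundary condition on $B_r$ multiplies probabilities by at most $e^{Ar}$. By Lemma 3 of the Appendix, under any boundary condition,

$$\Pr(\text{more than }\eta Q\text{ boxes are bad})\le e^{Ar}\,2^Q e^{-cb\eta Q}.$$

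Since $bQ\ge cr/\varepsilon$, this tends to zero for a sufficiently small fixed $\varepsilon$.

In a good box, condition on the outermost such circuit and on the spins on and outside it. Its interior has plus or minus boundary conditions. The FKG inequality then shows that $\sigma_{x_j}\sigma_{x_j+y}$ has conditional mean at least $m^2$ for $|y|\le b$.

We now average over $j$ and use the translation invariance of the original process. This gives $C(y,t)\ge m^2-O(\eta)$ for $|y|\le b$, which is (4) after renaming $\eta$.

Finally, apply the same argument to any local function of the spins that is even under spin reversal. Its mean inside a circuit tends, uniformly as $b\to\infty$, to its common value in the two pure phases. Odd functions have mean zero by symmetry. Since $\eta$ is arbitrary, the stated convergence follows. ∎

## IV. MODELS WITH BOUNDED INTERACTIONS

The proof of Theorem 2 is a quantitative form of Holley's free energy argument [14].

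### A. The excess free energy

Let $\pi$ be the Gibbs measure on the torus, $\phi_s$ the density at time $s$, and $S(s)$ the relative entropy. The excess free energy is $TS(s)$. We have $S(0)\le AN^d$ and $-S'(s)\ge\mathcal E(\sqrt{\phi_s})$. Hence, at some $s\le t$,

$$\mathcal E(\sqrt{\phi_s})\le AN^d/t. \tag{11}$$

Partition the torus into boxes $B$ with sides between $r$ and $2r$. We use two standard estimates:

- With any boundary condition, the dynamics in $B$ has spectral gap at least $e^{-Ar^{d-1}}$, by the canonical-path bound [15].
- Its logarithmic Sobolev constant is smaller than its gap by at most a factor of order $\log(1/\pi_{\min})\le Ar^d$, where $\pi_{\min}$ is the least probability of a configuration in $B$ [16].

Let $S_B$ be the mean relative entropy in $B$ at time $s$, conditioned on the exterior. By translation invariance, all sites contribute equally to (11). The two estimates therefore give $S_B\le e^{Ar^{d-1}}/t$.

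Removing the interactions between boxes turns $\pi$ into a product measure. It changes each relative entropy by at most $Ar^{d-1}$ per box. For a product reference measure, the chain rule and convexity bound the total relative entropy by the sum of the conditional ones. Hence

$$S(t)\le S(s)\le\sum_B\big(S_B+Ar^{d-1}\big)\le AN^d\left(\frac{e^{Ar^{d-1}}}{t}+\frac1r\right).$$

Taking $r^{d-1}$ to be a small multiple of $\log t$ proves the first assertion.

### B. The domain size

Let $d=2$ and suppose that $C(y,t)\le m^2/2$. We may assume $|y|\le\sqrt{\log t}$. Put $b=\max(|y|,b_0)$, with $b_0$ a large constant. Choose $Q\ge cN^2/b^2$ disjoint boxes $x_j+B_{3b}$, and set

$$X=Q^{-1}\sum_j\sigma_{x_j}\sigma_{x_j+y}.$$

By Lemma 3, in equilibrium the fraction of bad boxes exceeds $m^2/16$ with probability at most $e^{-Q}$. Otherwise, condition on all spins not enclosed by the outermost circuits of the good boxes. The terms of $X$ are then independent, and $X$ has conditional mean at least $7m^2/8$. Hoeffding's inequality gives

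$$\pi(X\le3m^2/4)\le2e^{-cQ}.$$

At time $t$ the same event has probability at least $m^2/8$, because $X\ge-1$ and its mean is at most $m^2/2$. Therefore

$$S(t)\ge\tfrac18m^2(cQ-\log2)-\log2\ge cN^2/b^2 .$$

Comparison with $S(t)\le AN^2/\log t$ gives $|y|\ge c\sqrt{\log t}$ for large $t$. ∎

## V. SUMMARY AND OPEN QUESTIONS

A nonrandom short-range system with an ordinary Ising transition can coarsen as slowly as any computable law prescribes. In particular, class 4 contains nonrandom members for every rational $\psi>2$. Their barriers are entropic and persist above $T_c$. This is one of the two conditions that Ref. [1] identified as a possible route to slow ordering under cooling.

The colors are not quenched disorder. All color clusters and scaffolds are almost surely finite, so Lemma 1 supplies a finite sequence of moves opening any given site. By stationarity and recurrence, every site opens infinitely often.

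Our models are engineered, and have many states per site. We have not proved the logarithmic law for the two particular models of Ref. [1]. For their three-dimensional model, Theorem 2 shows only that the excess free energy per site is $O((\log t)^{-1/2})$. Two further questions remain:

- Can a bounded interaction, quenched from infinite temperature, attain the free energy bound of Theorem 2?
- Is there a simple geometric constraint, comparable to that of a rhombus tiling, which produces sub-logarithmic growth?

## APPENDIX: CIRCUITS IN THE ORDERED ISING MODEL

**Lemma 3.** *Let $0<T<T_c$. Consider the Ising model on a torus, or in a box with plus boundary conditions. For large $b$, the probability that $k$ given disjoint boxes $x_j+B_{3b}$ are all bad is at most $e^{-cbk}$.*

*Proof.* We use the Fortuin–Kasteleyn representation, whose dual is subcritical. For a subcritical random-cluster measure with wired boundary conditions on $B_n$, the center is connected to the boundary with probability at most $e^{-cn}$ [17]. By monotonicity, the same bound holds under every boundary condition.

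An open circuit carries equal spins, so a bad box has a dual path crossing its annulus. Some dual vertex of the annulus is then joined to distance $b/2$. Given all edges outside the box, this has probability at most $Ab^2e^{-cb/2}$. Conditioning successively on the $k$ boxes proves the claim, with a smaller $c$. ∎
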